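\documentclass{amsart}
\usepackage{amssymb,mathtools}
\usepackage[british]{babel}
\usepackage{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\numberwithin{theorem}{section}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\up}{\mathsf U}
\newcommand{\dn}{\mathsf D}
\newcommand{\seq}{\operatorname{Seq}}
\newcommand{\ind}{\operatorname{ind}}
\newcommand{\code}{\operatorname{code}}
\newcommand{\val}{\operatorname{val}}
\newcommand{\leqc}{\leq_{\mathrm c}}
\newcommand{\leqi}{\leq_{\mathrm{im}}}
\newcommand{\leqr}{\leq_{\mathrm r}}
\newcommand{\leqlr}{\leq_{\mathrm{lr}}}

\title[Unit interval graphs and claw-free chordal graphs]{Well quasi ordering unit interval graphs\\ and claw-free chordal graphs}
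\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Finite graphs are well quasi ordered by minors but not by induced minors. On which classes does the induced minor relation behave well? Lozin and Mayhill have conjectured that it is a well quasi order on unit interval graphs and on bipartite permutation graphs. We prove the first half of this conjecture and refute the second. The positive result holds in a much stronger form: connected claw-free chordal graphs are well quasi ordered by edge contractions alone. Here the claw cannot be replaced by a larger star. For unit interval graphs we also show that the maximal order type is~$\varepsilon_0$, and that the true half of the conjecture is unprovable in~$\mathsf{ACA}_0$. The proofs translate contractions into embeddings of sequences and trees with a gap condition.
\end{abstract}

\maketitle

\section{Introduction}

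A quasi order is a well quasi order (\textsc{wqo}) if each infinite sequence $x_0,x_1,\dots$ admits $i<j$ with $x_i\leq x_j$. By the theorem of Robertson and Seymour~\cite{RS}, finite graphs form a \textsc{wqo} under the minor relation, which allows us to contract edges and to delete edges and vertices. If we forbid the deletion of edges, we arrive at the induced minor relation, which has infinite antichains. It is natural to ask for classes that avoid them. Thomas~\cite{Thomas} has shown that graphs without a $K_4$-minor form such a class, and B{\l}asiok, Kami\'nski, Raymond and Trunck~\cite{BKRT} have determined all graphs whose exclusion as an induced minor leads to a \textsc{wqo}. Ding~\cite{Ding} has proved that chordal graphs of bounded clique number are well quasi ordered by induced minors. He has also shown that the bound cannot simply be dropped, by constructing an infinite antichain of interval graphs.

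A unit interval graph is the intersection graph of finitely many real intervals of the same length. A bipartite permutation graph is a bipartite graph that records the inversions of some permutation. The two classes are very similar with respect to induced subgraphs, as shown by Lozin and Mayhill~\cite{LM}. These authors have conjectured that both are well quasi ordered by induced minors (see also Liu's survey~\cite{Liu}). For bipartite permutation graphs, the problem has been posed again by Alecu, Lozin and Malyshev~\cite{ALM}. The results mentioned above do not decide the conjecture. Indeed, unit interval graphs have unbounded clique number, and their induced minors include all interval graphs and hence Ding's antichain.

In this paper we settle both halves of the conjecture. More precisely, we prove the following results.
\begin{enumerate}
\item Unit interval graphs are well quasi ordered by induced minors, and the connected ones are well quasi ordered by contractions alone. Both orders have maximal order type~$\varepsilon_0$, and neither statement is provable in~$\mathsf{ACA}_0$ (Theorem~\ref{thm:unit} and Corollary~\ref{cor:epsilon}).
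\item Bipartite permutation graphs contain an infinite antichain for induced minors (Theorem~\ref{thm:bipartite}).
\item The two well quasi ordering statements in~(1) extend to all claw-free chordal graphs (Theorem~\ref{thm:main}). They fail for interval graphs without an induced~$K_{1,4}$ (Proposition~\ref{prop:star}).
\end{enumerate}
Recall that a graph is chordal if it has no induced cycle of length at least four, and claw-free if it has no induced~$K_{1,3}$. The unit interval graphs are exactly the claw-free interval graphs~\cite{Roberts}. Chordality is needed in~(3), since the complements of cycles are claw-free and form an antichain~\cite{BKRT}. The unprovability result in~(1) may be compared with the one that Friedman, Robertson and Seymour~\cite{FRS} have obtained, at a much higher level, for the graph minor theorem.

Let us describe the proof of~(1). When we scan a family of unit intervals from left to right, the open intervals behave like a queue. The length of this queue performs a walk on the positive integers. An excursion above height~$k$ can be removed by contracting $k$ disjoint paths, provided that the number of intervals that it opens is divisible by~$k$. Up to this divisibility constraint, we are looking at H.~Friedman's gap condition on sequences, which has been analysed by Sch\"utte and Simpson~\cite{SS} and by van der Meeren, Rathjen and Weiermann~\cite{MRW}. A sequence with $n+1$ labels can be cut at its least label, which turns it into a sequence of sequences with $n$ labels (see Freund~\cite[Section~5]{Freund} for the resulting isomorphism of orders). We use this recursion for the low parts of a walk. The high parts require a different argument. A long high part can be contracted onto any given graph from our class. The short ones can be coded by words over a finite alphabet, in the manner of Petkov\v{s}ek's letter graphs~\cite{Petkovsek}. In order to get contractions rather than induced subgraphs, we code the overlaps of consecutive intervals instead of the intervals themselves.

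For~(3) we first prove a version of~(1) that respects the two ends of a walk, which may have unbounded size. Claw-free chordal graphs are assembled from such walks in a tree-like fashion, as one can read off from work of Gru{\ss}ien~\cite{Grussien} and Chaplick~\cite{Chaplick}. This allows us to apply K\v{r}\'{\i}\v{z}'s theorem~\cite{Kriz} on trees with gap condition. In doing so we split pieces at a minimum cut and mark certain edges by an infinite label. Both devices appear in the work of Liu and Muzi~\cite{LiuMuzi} on immersions of digraphs. The antichains in~(2) and~(3) are modifications of antichains from~\cite{BKRT} and~\cite{Ding}, respectively.

To summarize, the two classes in the conjecture of Lozin and Mayhill behave differently once contractions are allowed. Parallel paths in a unit interval graph can be contracted into a clique without leaving the class, and this leads to a gap condition. In a bipartite permutation graph the same operation can create triangles, and this leads to an antichain.

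\section{Theory, part~1: contractions of walks}\label{sect:walks}

In this section we associate graphs with walks and establish three ways to contract them. They apply to excursions, to short walks and to long high walks, respectively.

All graphs are finite, simple and non-empty. A set of vertices is called connected if it induces a connected subgraph. A \emph{contraction map} $\pi:G\to H$ is a surjection between the vertex sets such that all fibres are connected, and such that distinct vertices of~$H$ are adjacent precisely if some edge of~$G$ joins their fibres. We write $H\leqc G$ if there is such a map. We write $H\leqi G$ and call $H$ an induced minor of~$G$ if $H\leqc G'$ holds for some induced subgraph $G'$ of~$G$.

The following observation will be used several times. Assume that $G$ is the intersection graph of a family of intervals and that we have $H\leqi G$. Then the union of the intervals in each fibre is an interval, and $H$ is the intersection graph of these unions.

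\begin{definition}\label{def:walk}
A \emph{walk}~$w$ consists of an integer $a\geq 1$ and a word of length $m\geq 0$ in the letters $\up$ and~$\dn$. Its heights $h_0,\dots,h_m$ are obtained by starting with $h_0=a$, adding one for each~$\up$ and subtracting one for each~$\dn$. We require that
\begin{equation*}
\kappa(w):=\min\{h_0,\dots,h_m\}
\end{equation*}
is positive. The numbers $a$ and $b:=h_m$ are the initial and the final height. In the word $\widehat w=\up^aw\dn^b$, both letters occur the same number $n=n(w)$ of times. We place the letters of $\widehat w$ at consecutive points of $\mathbb Z+\frac12$, with those of~$w$ at $\frac12,\dots,m-\frac12$. For $1\leq v\leq n$, let $I_v$ be the closed real interval from the $v$-th~$\up$ to the $v$-th~$\dn$. Then $G(w)$ is the intersection graph of these intervals, with vertex set $\{1,\dots,n\}$. Its \emph{cuts} are the sets
\begin{equation*}
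C_i=C_i(w)=\{v\,|\,i\in I_v\}\quad\text{for } i=0,\dots,m.
\end{equation*}
We call $C_0$ and $C_m$ the left and right \emph{end}. By $\ind(w)$ we denote the largest size of an independent set in~$G(w)$.
\end{definition}

Both endpoints of $I_v$ increase with~$v$. The cut $C_i$ is a clique that consists of $h_i$ consecutive integers. Of any two consecutive cuts, one contains the other. Each vertex and each edge lies in some cut. In particular, $G(w)$ is connected. As no $I_v$ contains another, $G(w)$ is a unit interval graph by the theorem of Roberts~\cite{Roberts}. Conversely, any connected unit interval graph has the form $G(w)$ for a walk with $a=b=1$. To see this, choose a representation with distinct endpoints, and record left and right endpoints by $\up$ and~$\dn$.

If the final height of $w_1$ is the initial height of~$w_2$, we can form the concatenation~$w_1w_2$. Considering cuts, we see that $G(w_1w_2)$ arises from $G(w_1)$ and $G(w_2)$ by identifying the right end of the former with the left end of the latter, in increasing order. A factor of~$w$ is a walk $w_2$ such that we have $w=w_1w_2w_3$. We write $e_k$ for the walk with initial height~$k$ and no letters. Thus $G(e_k)$ is a complete graph on $k$ vertices, all of which lie in both ends. Finally, a walk can be reversed by reading it backwards and exchanging the two letters. This preserves the graph up to isomorphism and exchanges its ends.

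\begin{definition}
For walks $u$ and $w$ we write $u\leq w$ if there is a contraction map $\pi:G(w)\to G(u)$ that sends the left end onto the left end and the right end onto the right end. Such a map is \emph{left exact} or \emph{right exact} if it restricts to an increasing bijection between the left or right ends, respectively. We write $u\leqr w$ if $\pi$ can be chosen right exact, and $u\leqlr w$ if it can be chosen exact on both sides.
\end{definition}

These three relations are quasi orders. Exactness allows us to glue:

\begin{lemma}\label{lem:glue}
Assume that $w_1w_2$ is defined, that $u_1\leq w_1$ is witnessed by a right exact map~$\pi_1$, and that $u_2\leq w_2$ is witnessed by a left exact map~$\pi_2$. Then we have $u_1u_2\leq w_1w_2$, by a map that is left exact if $\pi_1$ is and right exact if $\pi_2$ is.
\end{lemma}
\begin{proof}
By exactness, $u_1u_2$ is defined and the two maps agree on the identified clique. Each fibre of their union is a fibre of one $\pi_i$ or the union of two such fibres with a common vertex. The condition on edges is inherited, because each edge of a concatenation belongs to one of the two parts. On the left and right end, the new map acts like $\pi_1$ and~$\pi_2$, respectively.
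\end{proof}

Our first way to contract uses residue classes of vertices.

\begin{lemma}\label{lem:residue}
Let $w$ be a walk with initial and final heights $a$ and~$b$, and let $k\geq 1$.
\begin{enumerate}[label=(\alph*)]
\item Assume $h_i\geq k$ for $s\leq i\leq t$. Then each residue class modulo~$k$ intersects $C_s\cup\dots\cup C_t$ in a connected set that meets all these cuts.
\item For $k\leq\kappa(w)$ we have $e_k\leq w$. If, in addition, we have $a=b=k$ and the number of letters $\up$ in $w$ is divisible by~$k$, then we have $e_k\leqlr w$.
\item If $w=w^-w^+$ is split at a position of height~$\kappa(w)$, then we have $w^-\leq w$ and $w^+\leq w$.
\end{enumerate}
\end{lemma}
\begin{proof}
Each cut in~(a) contains $k$ consecutive integers, so that it meets the class in a non-empty clique. Consecutive cliques of this form are nested, which yields the claim. For~(b), send each vertex to its residue in $\{1,\dots,k\}$. By~(a) this witnesses $e_k\leq w$. The map is left exact if $a=k$. It is right exact if $b=k$ and $k$ divides~$n(w)$, which is $a$ plus the number of letters $\up$ in~$w$. For~(c), glue the identity on $G(w^-)$ with the left exact map that witnesses $e_{\kappa(w)}\leq w^+$. The second inequality follows by reversal.
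\end{proof}

For a quasi order~$Q$, let $\seq(Q)$ be the set of finite sequences in~$Q$ with Higman's order, in which a sequence lies below another if it is termwise below a subsequence of the latter. Finite alphabets are ordered by equality. The next result deals with walks that are short in the sense that $\ind(w)$ is bounded. Their heights and their numbers of letters can be arbitrarily large.

\begin{proposition}\label{prop:short}
For each $d\in\mathbb N$ there is a finite alphabet~$\Sigma$ and an assignment of words $\code(w)\in\seq(\Sigma)$ to the walks with $\kappa(w)\geq 2$ and $\ind(w)\leq d$, such that $\code(u)\leq\code(w)$ implies $u\leq w$. The witnessing map is left exact if the initial heights agree, and it is right exact if the final heights agree.
\end{proposition}
\begin{proof}
We use the notation from Definition~\ref{def:walk}. For $1\leq v<n$, the $v$-th \emph{link} consists of the $(v+1)$-th~$\up$ and the $v$-th~$\dn$ in~$\widehat w$. Let $p_v$ and $q_v$ be the positions of these letters. Each letter of $\widehat w$ except the first and the last belongs to exactly one link. Since the heights are positive we have $p_v<q_v$, so that $v$ and $v+1$ are adjacent. For $v\leq n-2$ we even have $p_{v+1}<q_v$, since the $v$-th~$\dn$ would otherwise lead to a height below two.

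By linear interpolation, pick an increasing bijection $\varphi:\mathbb R\to\mathbb R$ with $\varphi(p_v)=q_v$ for all~$v$ and $\varphi(t)\geq t+1$ for all~$t$. Any $t\geq p_1$ can be uniquely written as $\varphi^c(\rho)$ with $c\in\mathbb N$ and $p_1\leq\rho<\varphi(p_1)$. We call $c$ the level of~$t$. The order between such numbers is the lexicographic order between the pairs $(c,\rho)$. Let us write
\begin{equation*}
p_v=\varphi^{c_v}(\rho_v)\quad\text{and hence}\quad q_v=\varphi^{c_v+1}(\rho_v).
\end{equation*}
We have $c_1=0$ and $c_v\leq c_{v+1}\leq c_v+1$. If $c_{v'}\geq c_v+3$, then $I_{v+1}$ and $I_{v'+1}$ are disjoint, as the former ends at level $c_{v+1}+1\leq c_v+2$ and the latter begins at level~$c_{v'}$. Links with $c_v=0,3,\dots,3d$ would thus yield $d+1$ independent vertices. So all $c_v$ lie below~$3d$.

To define $\code(w)$, list the links so that $\rho_v$ is weakly increasing. For each of them record~$c_v$ and the truth values of $p_v<0$ and $q_v>m$. One can recover $\widehat w$ as follows. Begin with one~$\up$. For $c=0,\dots,3d$ in turn, run through the code and write $\up$ for each entry with $c_v=c$ and $\dn$ for each entry with $c_v=c-1$. End with one~$\dn$. Ties between the $\rho_v$ do not matter, because distinct letters have distinct positions. Each entry produces the two letters of its link, and the truth values tell us whether these belong to the outer blocks of $\widehat w=\up^aw\dn^b$.

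Now assume that $\code(u)$ is a subsequence of $\code(w)$. By the previous paragraph, $\widehat u$ arises from $\widehat w$ by the deletion of links, in a way that respects the division into three blocks. Let $v_1<\dots<v_{r-1}$ be the surviving links, put $v_0=0$ and $v_r=n$, and define
\begin{equation*}
\pi(v)=j\quad\text{for}\quad v_{j-1}<v\leq v_j.
\end{equation*}
The fibre of~$j$ is connected. The union of its intervals reaches from the $j$-th surviving~$\up$ to the $j$-th surviving~$\dn$. Hence $\pi$ is a contraction map onto~$G(u)$. The fibre meets the left end precisely if this $\up$ lies in the initial block, i.\,e., if $j$ is in the left end of~$G(u)$. The same holds on the right. The claims about exactness follow because $\pi$ is weakly increasing.
\end{proof}

We now show that a long high factor makes a walk universal, up to the obvious constraints at the ends.

\begin{proposition}\label{prop:long}
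Let $u$ be a walk with initial and final heights $a$ and~$b$. There are $N\geq\max\{a,b,2\}$ and $d\in\mathbb N$ such that $u\leq w$ holds for any walk $w=w_1w_2w_3$ with
\begin{equation*}
\kappa(w_1)\geq a,\qquad\kappa(w_2)\geq N,\qquad\ind(w_2)>d,\qquad\kappa(w_3)\geq b.
\end{equation*}
The witnessing map is left exact if $w$ has initial height~$a$. It is right exact if $w$ has final height~$b$ and $n(w)\equiv n(u)$ holds modulo~$b$.
\end{proposition}
\begin{proof}
Let $m$ be the number of letters in~$u$. Put $d=3m+6$, and let $N\geq\max\{n(u),2\}$ be a common multiple of $a$ and~$b$. In the following, the intervals $I_v$ refer to~$w$. Choose independent vertices $v_{-3}<v_{-2}<\dots<v_{3m+3}$ in the part of $G(w)$ that comes from~$w_2$. For $-1\leq i\leq m+1$, choose a position $t_i$ within $w_2$ such that $v_{3i}$ lies in $C_{t_i}(w)$. For $i<j$ we get:
\begin{equation}\label{eq:spacing}
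\text{if $I_v$ begins before $t_i$ and $I_{v'}$ ends after $t_j$, then $I_v\cap I_{v'}=\emptyset$.}
\end{equation}
Indeed, the assumptions entail $v<v_{3i+1}<v_{3i+2}<v'$, and the two vertices in the middle have disjoint intervals.

Let us set $C_{-1}(u)=C_0(u)$ and $C_{m+1}(u)=C_m(u)$. For a vertex $x$ of~$G(u)$, let $J_x$ be the convex hull of $\{t_i\,|\,x\in C_i(u)\}$. Then $G(u)$ is the intersection graph of the intervals~$J_x$. These cover $[t_{-1},t_{m+1}]$, since consecutive cuts intersect. Consider
\begin{align*}
L&=\{v\,|\,I_v\text{ begins before }t_{-1}\},\\
R&=\{v\,|\,I_v\text{ ends after }t_{m+1}\},\\
Z_x&=\{v\,|\,I_v\cap J_x\neq\emptyset\text{ and }v\equiv x\text{ modulo }N\}.
\end{align*}
The sets $L$ and $R$ are disjoint by~(\ref{eq:spacing}), and the $Z_x$ are pairwise disjoint as $n(u)\leq N$. We define $\pi:G(w)\to G(u)$ by the following clauses.
\begin{enumerate}[label=(\roman*)]
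\item For $v\in L$, let $\pi(v)$ be the vertex in $C_0(u)$ that is congruent to $v$ modulo~$a$.
\item For $v\in R$, let $\pi(v)$ be the vertex in $C_m(u)$ that is congruent to $v$ modulo~$b$.
\item For $v\in Z_x$, put $\pi(v)=x$.
\item For any other~$v$, let $\pi(v)$ be some $x$ with $I_v\cap J_x\neq\emptyset$.
\end{enumerate}
To see that (i) and~(iii) agree, consider $v\in L\cap Z_x$. By~(\ref{eq:spacing}) the interval $I_v$ ends before~$t_0$. So we have $t_{-1}\in J_x$ and hence $x\in C_0(u)$. It remains to recall that $a$ divides~$N$. Clauses (ii) and~(iii) agree for the same reason.

By Lemma~\ref{lem:residue}(a), the set $Z_x$ is connected and meets $C_t(w)$ for each integer $t\in J_x$. A vertex that is sent to $x$ by~(iv) lies in such a cut, so it has a neighbour in~$Z_x$. Note that $L$ is the union of the cuts up to position~$t_{-1}$, which have size at least~$a$. For $x\in C_0(u)$, the same lemma thus shows that the vertices sent to $x$ by~(i) form a connected set. This set contains the elements of $Z_x\cap C_{t_{-1}}(w)$. Arguing in the same way for~(ii), we learn that all fibres are non-empty and connected.

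If $x$ and $y$ are adjacent, then $J_x$ and $J_y$ share some~$t_i$, so that $Z_x$ and $Z_y$ meet the same clique $C_{t_i}(w)$. If $x$ and $y$ are distinct and non-adjacent, we may assume that $J_x$ ends at $t_i$ and $J_y$ begins at $t_j$ with $i<j$. We then have $x\notin C_m(u)$ and $y\notin C_0(u)$. So all intervals in the fibre of $x$ begin before~$t_i$, and all intervals in the fibre of $y$ end after~$t_j$. By~(\ref{eq:spacing}) there is no edge between the fibres. Hence $\pi$ is a contraction map. The ends of $G(w)$ consist of at least $a$ consecutive vertices in~$L$ and of at least $b$ consecutive vertices in~$R$. Thus the remaining claims follow from (i) and~(ii).
\end{proof}

\section{Application, part~1: the conjecture of Lozin and Mayhill}\label{sect:unit}

In this section we prove the conjecture for unit interval graphs, determine the maximal order type, and refute the conjecture for bipartite permutation graphs.

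We first recall some standard facts. A map $f$ between quasi orders is order reflecting if $f(p)\leq f(q)$ implies $p\leq q$. A quasi order $Q$ is a \textsc{wqo} precisely if this holds for all sets $Q_q=\{p\in Q\,|\,q\not\leq p\}$. Its maximal order type $o(Q)$ is then the largest ordinal that admits an order reflecting map into~$Q$, and we have
\begin{equation}\label{eq:mot}
o(Q)=\sup\{o(Q_q)+1\,|\,q\in Q\}.
\end{equation}
The class of \textsc{wqo}s is closed under finite unions, finite products and $Q\mapsto\seq(Q)$, the last by Higman's lemma~\cite{Higman}. The resulting maximal order types are bounded by the natural sum, the natural product and $\omega^{\omega^{o(Q)+1}}$, respectively (see de Jongh and Parikh~\cite{dJP} and Schmidt~\cite{Schmidt}). Let us call $Q$ \emph{small} if it is a \textsc{wqo} with $o(Q)<\varepsilon_0$. Then the three operations preserve smallness, and any quasi order with an order reflecting map into a small one is small.

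\begin{definition}
For $N\geq 2$ and $d\in\mathbb N$, let $W(N,d)$ consist of the walks with initial and final height at most~$N$ in which each factor $w'$ with $\kappa(w')\geq N$ has $\ind(w')\leq d$.
\end{definition}

The following proof contains the recursion on labels that was mentioned in the introduction. Our labels are heights together with residues.

\begin{proposition}\label{prop:gap}
The set $W(N,d)$ is small with respect to~$\leqlr$.
\end{proposition}
\begin{proof}
Consider pairs $(w,z)$ with $w\in W(N,d)$ and $z\in\mathbb Z/N!\,\mathbb Z$. A position $i$ in $w$ is called low if we have $h_i\leq N$. Its \emph{state} is $(h_i,z+r)$, where $r$ counts the occurrences of $\up$ among the first $i$ letters of~$w$. We put $(u,z')\preceq(w,z)$ if we have $u\leqlr w$ and the two pairs have the same initial state and the same final state. It suffices to show that the pairs are small under~$\preceq$, as $w\mapsto(w,0)$ is order reflecting. When we cut a pair at low positions, each factor lies in $W(N,d)$. We equip it with the residue that leaves its states unchanged.

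Enumerate the possible states as $s_1,\dots,s_M$ so that their heights are weakly decreasing. Let $X_j$ be the set of pairs in which all inner low positions have states among $s_1,\dots,s_j$. Here a position is inner if it is neither the first nor the last. As $X_M$ contains all pairs, we can conclude by showing that $X_j$ is small, by induction on~$j$.

The set $X_0$ contains finitely many pairs with at most one letter. In any other pair $(w,z)\in X_0$, the inner heights exceed~$N$, so that the initial and final heights are equal to~$N$. This gives $\kappa(w)=N$ and hence $\ind(w)\leq d$. For each choice of initial and final state, Proposition~\ref{prop:short} provides an order reflecting map into~$\seq(\Sigma)$.

For the induction step, let $k$ be the height of~$s_{j+1}$. We cut a pair from $X_{j+1}\setminus X_j$ at all inner positions with state~$s_{j+1}$. Suppressing residues, we obtain a factorization $w=w_0w_1\dots w_{r+1}$ with $r\geq 0$ and all factors in~$X_j$. For $1\leq i\leq r$, the walk $w_i$ begins and ends in state~$s_{j+1}$. So the number of its letters $\up$ is divisible by $N!$ and hence by~$k$. Our enumeration of the states ensures $\kappa(w_i)=k$. By Lemma~\ref{lem:residue}(b) we get $e_k\leqlr w_i$. It follows that
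\begin{equation*}
X_{j+1}\setminus X_j\to X_j\times\seq(X_j)\times X_j,\qquad w\mapsto(w_0,\langle w_1,\dots,w_r\rangle,w_{r+1})
\end{equation*}
is order reflecting. Indeed, given an inequality between values, we contract all unmatched middle factors of the larger walk onto~$e_k$ and combine the resulting maps with the given ones by Lemma~\ref{lem:glue}. The initial and final states are those of the outer factors, so they agree. Thus $X_{j+1}$ is a union of two small sets.
\end{proof}

We can now prove the first half of the conjecture.

\begin{theorem}\label{thm:unit}
The connected unit interval graphs form a \textsc{wqo} under~$\leqc$, and the unit interval graphs form a \textsc{wqo} under~$\leqi$. In both cases the maximal order type is at most~$\varepsilon_0$.
\end{theorem}
\begin{proof}
In view of~(\ref{eq:mot}), it suffices to show that the graphs that do not lie above a given graph $H$ form a small set. Represent each connected unit interval graph by a walk with initial and final height one. For $H=G(u)$, take $N$ and $d$ from Proposition~\ref{prop:long}. Then $H\not\leqc G(w)$ entails $w\in W(N,d)$. So the claim about contractions follows from Proposition~\ref{prop:gap}.

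An arbitrary unit interval graph $H$ is an induced subgraph of a connected one~$H'$, as we can fill the gaps with further intervals. If we have $H\not\leqi G$, then no component of $G$ contracts onto~$H'$. By listing the components of~$G$, we thus get an order reflecting map into $\seq(Q)$ for a small order~$Q$.
\end{proof}

To obtain a matching lower bound, we read the brackets of a Cantor normal form as instructions for a queue. For $\alpha=\omega^{\alpha_1}+\dots+\omega^{\alpha_r}<\varepsilon_0$ with $\alpha_1\geq\dots\geq\alpha_r$ and $r\geq 0$, define a word by the recursive clause
\begin{equation*}
w_\alpha=\up w_{\alpha_1}\dn\;\cdots\;\up w_{\alpha_r}\dn.
\end{equation*}
We consider $w_\alpha$ as a walk with initial height one.

\begin{proposition}\label{prop:lower}
If we have $G(w_\alpha)\leqi G(w_\beta)$, then we have $\alpha\leq\beta$.
\end{proposition}
\begin{proof}
Let $T_\alpha$ be the rooted tree with immediate subtrees $T_{\alpha_1},\dots,T_{\alpha_r}$, where the root has depth one. In any finite rooted tree we put $\val(x)=\omega^\gamma$, where $\gamma$ is the natural sum of the values of the children of~$x$. So the root of $T_\alpha$ has value~$\omega^\alpha$. A \emph{peak} of a walk $w$ is an integer $s$ such that $\widehat w$ has $\up$ at $s-\frac12$ and $\dn$ at $s+\frac12$. The walk $w_\alpha$ records the depths in a depth-first traversal of~$T_\alpha$. We may thus identify its peaks with the leaves. The depth of the deepest common ancestor $s\wedge s'$ of two leaves is the least height between the positions $s$ and~$s'$ (inclusive).

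Fix a map that witnesses the assumption. For a vertex $x$ of $G(w_\alpha)$, let $J_x$ be the union of the intervals in its fibre. Given a peak $s$ of~$w_\alpha$, the intervals $J_x$ with $x\in C_s(w_\alpha)$ meet pairwise. Their intersection is therefore an interval that leads from a letter $\up$ to a later letter $\dn$ of~$\widehat w_\beta$. It must contain a peak of~$w_\beta$, which we choose as~$f(s)$. For peaks $s<s'$, the vertex $x$ that ends at $s+\frac12$ and the vertex $y$ that begins at $s'-\frac12$ have disjoint intervals. So $f(s)\in J_x$ and $f(s')\in J_y$ are different, which shows that $f$ is injective. We also have
\begin{equation}\label{eq:depth}
\operatorname{depth}(s\wedge s')\leq\operatorname{depth}(f(s)\wedge f(s')),
\end{equation}
even for $s=s'$. Indeed, if the left side is~$k$, Lemma~\ref{lem:residue}(a) yields $k$ disjoint connected sets in $G(w_\alpha)$ that meet both $C_s(w_\alpha)$ and $C_{s'}(w_\alpha)$. Their preimages are disjoint and connected, and the intervals of each preimage cover $f(s)$ and~$f(s')$. Hence each of them meets all cuts of $w_\beta$ between these positions.

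Let us extend $T_\alpha$ by a path below each leaf~$s$, so that the leaf moves down to the depth of~$f(s)$. This preserves~(\ref{eq:depth}) and does not decrease any values. For a node $x$ of the extended tree, pick a leaf $s$ at or below~$x$, and let $f(x)$ be the ancestor of $f(s)$ that has the same depth as~$x$. By~(\ref{eq:depth}) the choice of $s$ is irrelevant. The resulting map sends leaves to leaves and children of $x$ to children of~$f(x)$. Writing $\bigoplus$ for the natural sum, we show
\begin{equation*}
\bigoplus_{f(x)=y}\val(x)\leq\val(y)
\end{equation*}
for all nodes $y$ of~$T_\beta$, by induction from the leaves. A leaf has at most one preimage, which is a leaf. Now let $y$ be another node, with value~$\omega^\delta$. Its preimages are not leaves, so their values are $\omega^{\gamma_1},\dots,\omega^{\gamma_q}$ with $\gamma_i>0$. The induction hypothesis for the children of $y$ yields $\gamma_1\oplus\dots\oplus\gamma_q\leq\delta$. For $q\leq 1$ the claim follows at once. For $q\geq 2$ all $\gamma_i$ lie strictly below~$\delta$, so that the natural sum of the $\omega^{\gamma_i}$ is below~$\omega^\delta$. At the root we obtain $\omega^\alpha\leq\omega^\beta$.
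\end{proof}

For the systems of second order arithmetic in the next result, we refer to~\cite{Simpson}.

\begin{corollary}\label{cor:epsilon}
Both orders in Theorem~\ref{thm:unit} have maximal order type~$\varepsilon_0$. For neither of them can $\mathsf{ACA}_0$ prove that it is a \textsc{wqo}.
\end{corollary}
\begin{proof}
The map $\alpha\mapsto G(w_\alpha)$ is order reflecting in both cases, which yields the first claim. If ordinals are represented by Cantor normal forms, this map is primitive recursive. The proof of Proposition~\ref{prop:lower} involves only finite objects and induction for primitive recursive predicates. Hence $\mathsf{RCA}_0$ proves that an infinite descending sequence in $\varepsilon_0$ yields an infinite sequence of graphs in which no graph lies below a later one. It remains to recall that $\mathsf{ACA}_0$ does not prove the well foundedness of~$\varepsilon_0$.
\end{proof}

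We turn to the second half of the conjecture. For $n\geq 5$, let $B_n$ be the graph with independent layers $L_0,\dots,L_n$, in which two vertices are adjacent precisely if they lie in consecutive layers. The layers $L_0$ and $L_n$ have three vertices each, and all other layers have two. This is a bipartite permutation graph: a path is the inversion graph of a permutation, and we can replace each entry of the latter by an increasing run of the required length. The same chain of four-cycles occurs in an antichain that is pictured in~\cite{BKRT}. There the ends are marked by pendant vertices, which lead out of the class of permutation graphs.

\begin{theorem}\label{thm:bipartite}
The graphs $B_n$ form an antichain under~$\leqi$. Hence bipartite permutation graphs are not well quasi ordered by induced minors.
\end{theorem}
\begin{proof}
Aiming at a contradiction, assume $B_m\leqi B_n$ with $m<n$, and write $F_x$ for the fibre of a vertex $x$ of~$B_m$. We claim that $|F_x|>1$ forces $x$ to have degree at most two. Indeed, the layers that meet such a fibre are $L_i,\dots,L_j$ for some $i<j$. Every vertex in a layer with index between $i-1$ and $j+1$ then has a neighbour in~$F_x$. Let $x'$ be another vertex in the layer of~$x$. Since it is not adjacent to~$x$, we may assume by symmetry that $F_{x'}$ lies in the layers with index at least~$j+2$. Any neighbour $y$ of $x$ is also a neighbour of~$x'$, so that the connected set $F_y$ must meet~$L_{j+1}$. In view of $0<j+1<n$ this layer has two elements, which proves the claim.

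All vertices in the layers $L_1,\dots,L_{m-1}$ of $B_m$ have degree at least four. So their fibres are singletons, which form a copy of this part of $B_m$ inside~$B_n$. The four vertices of degree five must be copied to vertices of degree at least five, i.\,e., onto the four vertices in $L_1\cup L_{n-1}$. Within the copy their mutual distances are at most~$m-2$. But $L_1$ and $L_{n-1}$ have distance $n-2$ in~$B_n$.
\end{proof}

\section{Theory, part~2: from walks to trees}\label{sect:trees}

The previous section was concerned with walks whose ends have bounded size. We now remove this restriction. This will allow us to use walks as labels in trees.

\begin{theorem}\label{thm:walks}
The set of all walks is a \textsc{wqo} under~$\leq$.
\end{theorem}
\begin{proof}
We write $a$ and $b$ for the initial and final height of a walk and proceed in four steps.

(1) \emph{For each~$k$, the walks with $a=b=\kappa=k$ form a \textsc{wqo} under~$\leqlr$.} We may fix the residue of $n(w)$ modulo~$k$. Given a walk $u$ in the resulting class, take $N\geq k$ and $d$ from Proposition~\ref{prop:long}. All $w$ in the class with $u\not\leqlr w$ lie in $W(N,d)$, so that Proposition~\ref{prop:gap} applies.

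(2) \emph{For each~$N$, the walks with $a,b\leq N$ form a \textsc{wqo} under~$\leqlr$.} We may fix $a$, $b$ and $\kappa=k$. Let us display the letters with which the heights $a-1,\dots,k$ are first reached and those with which the heights $k,\dots,b-1$ are last left. This gives
\begin{equation*}
w=w_a\,\dn\,w_{a-1}\,\dn\cdots\dn\,w_k\,\up\,w'_{k+1}\,\up\cdots\up\,w'_b,
\end{equation*}
where $w_j$ and $w'_j$ have initial, final and minimal height~$j$. As the number of factors is fixed, we can conclude by~(1) and Lemma~\ref{lem:glue}.

(3) \emph{For each~$k$, the walks with $b=\kappa=k$ form a \textsc{wqo} under~$\leqr$.} Again we fix $n(w)$ modulo~$k$, consider a walk $u$ in the class, and take $N$ and $d$ from Proposition~\ref{prop:long}. We must show that the $w$ in the class with $u\not\leqr w$ form a \textsc{wqo}. Those with initial height at most $N$ are covered by~(2). Any other can be written as $w=w_2w_3$, where $w_2$ ends at the first position of height~$N$. Proposition~\ref{prop:long} (with an empty first factor) yields $\ind(w_2)\leq d$. By Proposition~\ref{prop:short}, these factors $w_2$ form a \textsc{wqo} under~$\leqr$. By~(2), the factors $w_3$ form one under~$\leqlr$. Now apply Lemma~\ref{lem:glue}.

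(4) Finally, let $u$ be arbitrary, with $N$ and $d$ as before. The walks $w$ with $u\not\leq w$ and $\kappa(w)\geq N$ satisfy $\ind(w)\leq d$. So they form a \textsc{wqo} by Proposition~\ref{prop:short}. It remains to consider the walks with $\kappa(w)=k$, for each $k<N$. Split them as $w=w^-w^+$ at a position of height~$k$. Then~(3) applies to $w^-$ and to the reverse of~$w^+$, and Lemma~\ref{lem:glue} completes the proof.
\end{proof}

The following construction is a tree-shaped variant of the compositions of strips that Chudnovsky and Seymour~\cite{CS} use for claw-free graphs.

\begin{definition}
A \emph{piece} is a graph with a list of non-empty cliques, called its ends, which has one of the following forms.
\begin{enumerate}[label=(\roman*)]
\item A \emph{strip} is a graph $G(w)$ with its left and right end.
\item A \emph{fork} is a complete graph with a partition into non-empty sets $X_0,X_1,X_2$. Its ends $E_0,E_1,E_2$ are the complements of these sets.
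\end{enumerate}
For pieces of the same form, we write $P\leq P'$ if some contraction map $P'\to P$ sends each end onto the corresponding end. A \emph{composition} is a finite tree $T$ with at least one edge, in which the nodes of one bipartition class are pieces and the other nodes are called \emph{hubs}. The edges at each piece are in bijection with the entries in its list of ends, so that each end is attached to a hub. The graph $G(T)$ arises from the disjoint union of the pieces as follows: for each hub, turn the union of all ends attached to it into a clique.
\end{definition}

Strips form a \textsc{wqo} by Theorem~\ref{thm:walks}. So do forks, since $P\leq P'$ holds when we have $|X_i|\leq|X_i'|$ for all~$i$. Note that $G(T)$ is connected and that all leaves of $T$ are hubs.

\begin{lemma}\label{lem:operations}
If a composition $T$ arises from $T'$ by one of the following operations, then we have $G(T)\leqc G(T')$.
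\begin{enumerate}[label=(\alph*)]
\item For a hub $h$ of degree at least two, delete one component of $T'-h$.
\item Replace a piece $P'$ by a piece $P\leq P'$.
\item Assume that one end of a fork is attached to a leaf, and that the other ends are $E_i$ and~$E_j$. Delete the leaf and replace the fork by~$G(w)$, where $w$ is the walk $\up^{|X_i|}\dn^{|X_j|}$ from height $|E_i|$ to height~$|E_j|$.
\item Assume that a hub of degree two joins an end $E$ of some piece to a strip $G(e_k)$ with $k=|E|$. Delete this hub and this strip, and attach $E$ to the other hub of the strip.
\item Assume that a hub of degree two joins the right end of $G(w_1)$ to the left end of~$G(w_2)$, and that $w_1w_2$ is defined. Replace these three nodes by~$G(w_1w_2)$.
\end{enumerate}
\end{lemma}
\begin{proof}
In~(a), the deleted vertices form a connected set. Its neighbours are the vertices in the remaining ends at~$h$, which form a non-empty clique. So we can contract the set into one of them. In~(b), extend the given contraction map by the identity. In~(c) the graph does not change, as one sees by listing the vertices of $X_j$ first and those of $X_i$ last. In~(d) and~(e), contract a perfect matching between the two ends at the hub, where we take the increasing matching in the case of~(e).
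\end{proof}

Let us recall the result on trees that we need. A homeomorphic embedding between finite rooted trees is an injection $f$ on nodes with the following property: for each edge $e$ from a node $x$ to a child~$y$, there is a downward path $f(e)$ from $f(x)$ to~$f(y)$, and no inner node of $f(e)$ is a value of $f$ or lies on another of these paths. The following special case of K\v{r}\'{\i}\v{z}'s theorem~\cite{Kriz} is stated in~\cite[Theorem~2.1]{LiuMuzi}.

\begin{theorem}[K\v{r}\'{\i}\v{z}]\label{thm:kriz}
Consider an infinite sequence of finite rooted trees with node labels from a \textsc{wqo} and edge labels from $\mathbb N\cup\{\omega\}$. There is a homeomorphic embedding $f$ of one tree into a later one such that the label of each node $x$ is below or equal to that of~$f(x)$, and the label of each edge $e$ is below or equal to those of all edges on~$f(e)$.
\end{theorem}

We come to the main result of this section.

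\begin{theorem}\label{thm:compositions}
The graphs of compositions form a \textsc{wqo} under~$\leqc$.
\end{theorem}
\begin{proof}
Root each composition $T$ at a hub. After reversing walks and renumbering ends, we may assume that the left end of each strip and the end $E_0$ of each fork point towards the root. For each strip $G(w)$ we fix a splitting $w=w^-w^+$ at a position of height~$\kappa(w)$. We now turn $T$ into a labelled tree~$T^*$.
\begin{itemize}[label={--}]
\item All hubs get the same label. The edge that corresponds to an end $E$ gets the label~$|E|$.
\item A strip $G(w)$ is replaced by an upper node with label $(-,w)$ and a lower node with label $(+,w)$, which are joined by an edge with label~$\kappa(w)$. They inherit the edges for the left and right end, respectively.
\item A fork $P$ gets the label~$P$. It receives two new children with labels $1$ and~$2$, to which it is joined by edges with label~$\omega$. For $i=1,2$, the edge for $E_i$ now starts at the child with label~$i$.
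\end{itemize}
Labels $(-,w)$ are compared among themselves according to the order on walks, and so are labels $(+,w)$. Forks are compared as pieces. There are no other inequalities between distinct node labels. Thus the node labels form a \textsc{wqo}. By Theorem~\ref{thm:kriz}, it suffices to derive $G(T)\leqc G(T')$ from an embedding $f$ of $T^*$ into $(T')^*$ that satisfies the conditions on labels.

Let $Y$ be the union of the paths~$f(e)$, which is a subdivision of~$T^*$. The values of $f$ will be called occupied nodes. Since the root and the leaves of $T^*$ are hubs, any node of $Y$ that is not a hub has its parent and a child in~$Y$. In particular, $Y$ contains both nodes of a strip or neither. An edge with label $\omega$ can only be mapped to a single edge with this label. So the three nodes of a fork in $T'$ are either all unoccupied, or they are the images of the corresponding nodes of one fork in~$T$.

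Using Lemma~\ref{lem:operations}(a), we delete all pieces of $T'$ that have no node in~$Y$. We then replace each remaining piece~$P'$, according to the following cases.

First, assume that all nodes of $P'$ are occupied. They are the images of the nodes of a single piece $P$ of~$T$, because occupied nodes that are adjacent in $Y$ have adjacent preimages. The node labels ensure $P\leq P'$. We replace $P'$ by~$P$.

Secondly, assume that $P'=G(w')$ is a strip with exactly one occupied node. The preimage of this node has label $(-,w)$ or $(+,w)$ for some $w\leq w'$. We replace $P'$ by $G(w^-)$ or~$G(w^+)$, respectively, as permitted by Lemma~\ref{lem:residue}(c).

Finally, assume that no node of $P'$ is occupied. Then $P'$ is traversed by a single path~$f(e)$, where $e$ has a finite label~$k$. If $P'=G(w')$ is a strip, the condition on edge labels gives $\kappa(w')\geq k$. If $P'$ is a fork, the path uses two of its ends, which have size at least~$k$, and the hub at the third end has become a leaf. By Lemma~\ref{lem:operations}(c) we can turn the fork into a strip $G(w')$ with $\kappa(w')\geq k$. In either case we replace the strip by~$G(e_k)$, as permitted by Lemma~\ref{lem:residue}(b).

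Since $Y$ is a subdivision of~$T^*$, the resulting composition differs from $T$ in two ways only. Between an end $E$ and its hub, there may be a chain of strips $G(e_k)$ with $k=|E|$. Also, a strip $G(w)$ may be replaced by a chain that begins with~$G(w^-)$, continues with zero or more strips $G(e_k)$ for $k=\kappa(w)$, and ends with~$G(w^+)$. All additional hubs have degree two. By parts (d) and~(e) of Lemma~\ref{lem:operations} we can remove these differences, which yields $G(T)\leqc G(T')$.
\end{proof}

\section{Application, part~2: claw-free chordal graphs}\label{sect:chordal}

In this section we show that Theorem~\ref{thm:compositions} covers all connected claw-free chordal graphs, and that the result does not extend to larger stars. The structure of clique trees in the following proof is known from~\cite{Grussien,Chaplick}. We include the argument in order to obtain the precise form that we need.

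\begin{proposition}\label{prop:structure}
Any connected claw-free chordal graph $G$ is the graph of a composition.
\end{proposition}
\begin{proof}
Since $G$ is chordal, its maximal cliques can be arranged in a tree $S$ such that the cliques that contain a vertex $v$ form a subtree~$S_v$ (see~\cite{Gavril}). Two vertices are adjacent precisely if their subtrees meet. Adjacent nodes of $S$ intersect, because $G$ is connected. For adjacent nodes $K$ and~$L$, pick a vertex $p(K,L)\in L\setminus K$. Its subtree lies entirely on the side of the edge $KL$ that contains~$L$. We say that $v$ \emph{passes} $(L,K,L')$ if $L$ and $L'$ are distinct neighbours of $K$ and all three contain~$v$. A node $K$ is called a hub if no vertex passes a triple with $K$ in the middle. We make four observations.

(1) \emph{Each $S_v$ is a path.} If it contained a node $K$ and three neighbours~$L_i$, then the vertices $p(K,L_i)$ would form a claw with centre~$v$.

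(2) \emph{If some $v$ passes $(L,K,L')$, then we have $K\subseteq L\cup L'$.} Any other vertex of $K$ would form a claw with $p(K,L)$, $p(K,L')$ and centre~$v$.

(3) \emph{If $K$ has degree at least three and is not a hub, then it has exactly three neighbours, any two of these form a triple with $K$ that is passed, and each vertex of $K$ lies in exactly two of them.} Let $(L,K,L')$ be passed, and let $M$ be a third neighbour. By~(2) we may assume that some vertex of $K\cap M$ lies in~$L$, so that $(M,K,L)$ is passed. Applying~(2) to both triples, we see that any vertex in $K\setminus L$ passes $(L',K,M)$. By~(2) for all three triples, each vertex of $K$ lies in at least two of $L,L',M$. By~(1) it lies in no further neighbour. As every neighbour meets~$K$, there is no fourth one.

(4) \emph{In the situation of~(3), the neighbours $L,L',M$ of $K$ are hubs.} If $L$ is not, then some triple $(K,L,L'')$ is passed. This is clear if $L$ has degree two, and it follows from~(3) otherwise. The set $K\cap L$ is the disjoint union of the non-empty sets $K\cap L\cap L'$ and $K\cap L\cap M$. If one of these meets~$L''$, then the other is contained in~$L''$. To see this, assume by symmetry that $y\in L''$ lies in the first set and $z\notin L''$ lies in the second. Then $z$, $p(K,L')$ and $p(L,L'')$ form a claw with centre~$y$. Using this fact twice, we obtain $K\cap L\subseteq L''$. Now~(2) yields $L\subseteq L''$, against the maximality of~$L$.

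It follows that the edges of $S$ are partitioned into parts of two kinds: the three edges at a node $K$ as in~(3), and paths $K_0,\dots,K_q$ with $q\geq 1$ between hubs, whose inner nodes have degree two and are not hubs. Different parts meet in hubs only. By~(2), a subtree $S_v$ without edges consists of a hub. Any other $S_v$ lies in exactly one part, to which we assign~$v$.

The vertices assigned to a part of the first kind are those of~$K$. By~(3) they form a fork, whose ends are the intersections of $K$ with the three adjacent hubs.

In a part of the second kind, each $S_v$ is a path from $K_{l(v)}$ to $K_{r(v)}$ with $l(v)<r(v)$. We cannot have $l(v)<l(x)$ and $r(x)<r(v)$, since $x$ would form a claw with centre $v$ together with $p(K_{l(x)},K_{l(x)-1})$ and $p(K_{r(x)},K_{r(x)+1})$. So we can enumerate the assigned vertices in such a way that both $l$ and $r$ are weakly increasing. For $i=0,\dots,q$ in turn, write one $\up$ for each $v$ with $l(v)=i$ and then one $\dn$ for each $v$ with $r(v)=i$. The result has the form~$\widehat w$, where the outer blocks consist of the letters for $i=0$ and $i=q$. The heights of $w$ are positive, as each $K_i\cap K_{i+1}$ is non-empty. The $j$-th $\up$ and the $j$-th $\dn$ belong to the $j$-th vertex. Hence the assigned vertices induce the strip~$G(w)$, whose ends consist of those in $K_0$ and those in~$K_q$.

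Finally, if there are $k>0$ vertices that lie in a hub $K$ and in no other node, we regard them as a strip~$G(e_k)$, which we attach to $K$ and to a new leaf. This also covers the case where $S$ is a single node. We have now arranged all vertices in a composition. Vertices from different pieces are adjacent in $G$ precisely if they lie in a common hub. So the graph of the composition is~$G$.
\end{proof}

\begin{theorem}\label{thm:main}
The connected claw-free chordal graphs form a \textsc{wqo} under~$\leqc$. The claw-free chordal graphs form a \textsc{wqo} under~$\leqi$.
\end{theorem}
\begin{proof}
The first claim combines Proposition~\ref{prop:structure} and Theorem~\ref{thm:compositions}. For the second, apply Higman's lemma to the lists of components.
\end{proof}

For each fixed~$H$, one can decide in polynomial time whether a chordal graph has $H$ as an induced minor~\cite{BGHHKP}. By testing for the finitely many minimal claw-free chordal graphs that lack a given property, we obtain the following.

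\begin{corollary}
Any graph property that is preserved under induced minors can be decided in polynomial time on claw-free chordal graphs.
\end{corollary}

It remains to show that the claw cannot be replaced by~$K_{1,4}$. Like Ding~\cite{Ding}, we use an oscillating family of intervals. In his construction these are distinguished by pairwise disjoint intervals, which create large induced stars. We use two nested families instead.

\begin{proposition}\label{prop:star}
There is an infinite $\leqi$-antichain of connected interval graphs that are unions of three cliques. In particular, these graphs have no induced~$K_{1,4}$.
\end{proposition}
\begin{proof}
For $n\geq 5$, let $H_n$ be the intersection graph of the left intervals $[-n-2,-j]$ and the right intervals $[j,n+2]$ for $1\leq j\leq n+2$, together with the middle intervals
\begin{equation*}
M_i=[-i-(-1)^i,\;i-(-1)^i]\quad\text{for }2\leq i\leq n,
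\end{equation*}
where $M_2$ and $M_n$ are taken twice. Each of the three families is a clique. We have $M_i\subseteq M_j$ for $j\geq i+2$, while each of $M_i$ and $M_{i+1}$ meets a left or right interval that avoids the other. Let $F_n$ be the tree on the middle vertices in which two vertices are adjacent if their indices differ by one. It has exactly two vertices of degree three, and their distance is~$n-4$.

Assume $H_m\leqi H_n$, and let $J_x$ be the union of the intervals in the fibre of~$x$. Write $l$ and $r$ for the vertices $\{-m-2\}$ and $\{m+2\}$ of~$H_m$. For any middle vertex $x$ of~$H_m$, the set $\{l,x,r\}$ is independent. So each of the three cliques of $H_n$ meets at most one of the three fibres, which means that these fibres are contained in three different cliques. The one in the middle clique has its union between the two others. As $x$ and $r$ have a common neighbour that is not adjacent to~$l$, the interval $J_l$ cannot lie between $J_x$ and~$J_r$. By symmetry, $J_r$ cannot lie between $J_x$ and~$J_l$. Hence the fibre of $x$ consists of middle vertices.

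Let $g(x)$ be a member of this fibre with maximal index~$i$. Then $J_x$ is equal to $M_i$ or to $M_{i-1}\cup M_i$. So $J_x$ and $J_y$ are comparable under inclusion unless the indices of $g(x)$ and $g(y)$ differ by exactly one. If $x$ and $y$ are adjacent in~$F_m$, then $J_x$ and $J_y$ are incomparable, since each of $x$ and $y$ has a neighbour in $H_m$ that is neither equal nor adjacent to the other. Thus $g$ embeds $F_m$ as a subtree of~$F_n$. Such an embedding preserves distances and sends the vertices of degree three to the vertices of degree three. This forces $m=n$.
\end{proof}

Together with Theorem~\ref{thm:main}, we obtain a complete classification for excluded stars.

\begin{corollary}
For $t\geq 1$, the chordal graphs without an induced $K_{1,t}$ are well quasi ordered by induced minors if, and only if, we have $t\leq 3$. The same holds for interval graphs.
\end{corollary}

\end{document}
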